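\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\ha{\mathcal{H}}
\newcommand\Le{\mathcal{L}}
\newcommand\M{\mathbf{M}}
\newcommand\F{\mathbf{F}}
\newcommand\Cy{\mathcal{Z}}
\newcommand\Rec{\mathcal{R}}
\newcommand\V{\mathcal{V}}
\newcommand\cur[1]{\llbracket #1\rrbracket}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
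\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Homogenization of line tension energies\\ in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{0.85\textwidth}
Abstract: We determine the $\Gamma$-limit, as $\sigma\to0$, of energies defined on $k$-dimensional rectifiable cycles with multiplicity in $\sigma\Z^N$ in an open subset of $\R^n$. For lines, the limit is the integral of a convex envelope of the density, in every dimension, on every open set and for every finite nonnegative Borel density. This removes from the theorem of Fortuna and Garroni the restriction $n=3$, the ellipticity of the density and all assumptions on the domain. For $k\ge2$ the same formula holds on bounded domains with continuous boundary, but it fails on some open sets. For coercive densities we characterize the sets on which it holds. We also prove that $\sigma^{1/(n-k)}$ is the sharp threshold for the rate of convergence of recovery sequences in the local flat norm.
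\end{minipage}
\end{center}

\section*{Keywords}
$\Gamma$-convergence, dislocations, rectifiable currents, homogenization, flat norm.

\section{Introduction}

The subject of this paper is the large scale behaviour of the energy
\begin{equation}\label{eq-E}
E(\mu)=\int_\Sigma\psi(\theta,\tau)\,d\ha^k
\end{equation}
of a rectifiable current $\mu=\theta\otimes\tau\,\ha^k\mres\Sigma$. Here $1\le k\le n-1$, the $k$-vector $\tau$ orients the rectifiable set $\Sigma\subset\R^n$, and $\theta$ takes values in $\Z^N$. Given an open set $\Omega\subset\R^n$, we write $\Cy_k(\Omega;\R^N)$ for the currents of finite mass without boundary in $\Omega$, and $\Rec_k(\Omega;\sigma\Z^N)$ for the rectifiable currents with multiplicity in $\sigma\Z^N$. Shrinking the lattice leads to the functionals
\begin{equation}\label{eq-Esigma}
E_\sigma(\mu):=\begin{cases}\sigma E(\mu/\sigma)&\text{if }\mu\in\Cy_k(\Omega;\R^N)\cap\Rec_k(\Omega;\sigma\Z^N),\\+\infty&\text{otherwise.}\end{cases}
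\end{equation}
Their expected limit as $\sigma\to0$ is
\begin{equation}\label{eq-E0}
E_0(\mu):=\begin{cases}\displaystyle\int_\Omega g\Big(\frac{d\mu}{d\|\mu\|}\Big)d\|\mu\|&\text{if }\mu\in\Cy_k(\Omega;\R^N),\\+\infty&\text{otherwise,}\end{cases}
\end{equation}
where $g$ is the largest convex, positively $1$-homogeneous function with $g(b\otimes t)\le\psi(b,t)$.

For $k=1$, the $\Gamma$-convergence of $E_\sigma$ to $E_0$ was proved by Conti, Garroni and M\"uller \cite{CGMu} for $n=2$ and by Fortuna and Garroni \cite{FG} for $n=3$. In \cite{FG} the domain is bounded, Lipschitz and simply connected, the density is $\ha^1$-elliptic and coercive, and the case $n>3$ is left open. We ask whether the result holds for all $n$ and $k$, all open sets and all finite Borel densities $\psi\ge0$. The answer is given in Theorem \ref{th-main}.
\begin{itemize}
\item For $k=1$ it does. Coercivity is needed only to use the weak$*$ topology in place of convergence in the sense of distributions.
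\item For $2\le k\le n-1$ it holds on every bounded open set with continuous boundary, whatever its topology, but not on every open set.
\item For coercive $\psi$ the $\Gamma$-limit exists on every open set. It equals $E_0$ exactly when the integer homology classes of finite mass span a dense subspace of the real ones. This condition depends neither on $\psi$ nor on $N$.
\end{itemize}
The result is also quantitative. Every cycle has a recovery sequence at local flat distance $o(r_\sigma)$ whenever $r_\sigma\gg\sigma^{1/(n-k)}$, and this threshold is sharp (Theorem \ref{th-rate}).

Several related approximation results are known. Divergence free measures in $\R^n$ are strict limits of superpositions of loops, as shown in \cite{GHS} by means of Smirnov's decomposition \cite{Sm}. A construction inspired by \cite{FG} is used in \cite{CHKOP} for a fractional mass. The comparison of real and integral minimizers for convex integrands goes back to Federer \cite{Fe74}. Bonicatto, Rindler and Turnbull \cite{BRT} recently refined the strict approximation of normal currents by polyhedral and rational chains, with control of the support in continuous domains. For $N=1$ and densities homogeneous in the multiplicity, Burago and Ivanov \cite{BI} proved that the convex envelope is the asymptotic cost of filling the boundary of a flat cube, and De Rosa, Lei and Young \cite{DLY} gave a constructive proof. For $k=1$, real multiplicities and a density given by a norm of $b$, the relaxation from polyhedral chains was computed by Lohmann, Schmitzer and Wirth \cite{LSW}.

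As in \cite{FG,DLY}, our upper bound starts from flat pieces with almost optimal orientations, which are then closed up at small cost. We do not match the pieces across the faces of a triangulation. We close them with a real current of small mass, and we put that current on the lattice by rounding a potential on a cubical grid. The correction has small mass, but its energy may be infinite, because $\psi$ obeys no growth condition. An iteration replaces it by countably many disjoint copies of finitely many fixed cells. Near $\partial\Omega$ the construction starts from integer cycles, and this is where the condition on the domain enters.

For $k=1$ and $n=3$, \eqref{eq-E} is the line tension of a system of dislocations with Burgers vector $\theta$ (see \cite{CGMa,CGO}), and $E_0$ is the self energy of a dislocation density. Our hypothesis on $\psi$ allows the value $+\infty$. It therefore covers models in which only the shortest Burgers vectors occur and the lines must lie in glide planes, such as the one in Remark \ref{rem-H}.

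Section \ref{sec-prel} contains the notation, the main results and the lower bound. The approximation lemmas are proved in Section \ref{sec-approx} and the upper bound in Section \ref{sec-upper}. Section \ref{sec-sharp} contains the counterexamples and the optimality of the rate.

\section{Preliminaries and statement of the main results}\label{sec-prel}

Throughout, $N\ge1$, $1\le k\le n-1$, $m:=n-k$, and $\Omega\subset\R^n$ is open. The letters $U,U'$ denote open sets compactly contained in $\Omega$.

\subsection{Configurations}

We give the space $\Lambda_k$ of $k$-vectors of $\R^n$ its Euclidean norm, and we denote by $\mathbb G_k$ the set of unit simple $k$-vectors. A $k$-current of finite mass with coefficients in $\R^N$ is a bounded Radon measure $T$ on $\R^n$ with values in $\R^N\otimes\Lambda_k$. Its total variation is $\|T\|$, its mass is $\M(T):=\|T\|(\R^n)$, and $\partial T(\varphi):=T(d\varphi)$. We call $T$ \emph{normal} if it has compact support and $\M(\partial T)<\infty$. Standard facts on currents \cite{Fe,Si} are applied to each of the $N$ components. Identities between currents hold in $\R^n$ unless otherwise stated.

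The space $\Cy_k(\Omega;\R^N)$ of \emph{cycles} consists of the currents of finite mass which are concentrated on $\Omega$ and satisfy $\partial T=0$ in $\Omega$. For $k=1$ these are the divergence free measures with values in $\R^{N\times n}$. The group $\Rec_k(\Omega;\sigma\Z^N)$ consists of the currents $\theta\otimes\tau\,\ha^k\mres\Sigma$ of finite mass, where $\Sigma\subset\Omega$ is countably $k$-rectifiable, $\tau\in\mathbb G_k$ orients its tangent plane, and $\theta\in\sigma\Z^N\setminus\{0\}$. A normal current of this form is called \emph{$\sigma$-integral}; its boundary is again $\sigma$-integral. The local flat norm is
\[
\F_U(T):=\sup\{T(\varphi):\ \varphi\text{ smooth},\ \supp\varphi\subset U,\ |\varphi|\le1,\ |d\varphi|\le1\},
\]
so that $\F_U(R+\partial S)\le\M(R)+\M(S)$.

\begin{definition}\label{def-adm}
We denote by $\V_k(\Omega;\R^N)$ the space of cycles of the form
\begin{equation}\label{eq-V}
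\sum_l a_lT_l+\partial W,
\end{equation}
where the sum is finite, $a_l\in\R^N$, $T_l\in\Cy_k(\Omega;\R)\cap\Rec_k(\Omega;\Z)$, and $W$ is a normal $(k+1)$-current with coefficients in $\R^N$ and support in $\Omega$. We say that $\Omega$ is \emph{$k$-admissible} if $\V_k(\Omega;\R)$ is dense in $\Cy_k(\Omega;\R)$ with respect to the mass.
\end{definition}

\subsection{Energy densities and their main properties}

A \emph{density} is a Borel function $\psi:(\Z^N\setminus\{0\})\times\mathbb G_k\to[0,+\infty]$ with $\psi(-b,-t)=\psi(b,t)$. The symmetry only ensures that \eqref{eq-E} is well defined. We call $\psi$ \emph{coercive} if $\psi(b,t)\ge c|b|$ for some $c>0$. Our standing assumption is the following.
\begin{itemize}
\item[(H)] There is a finite set $\mathcal B_0=-\mathcal B_0$ generating the group $\Z^N$ such that, for every $b\in\mathcal B_0$ and every oriented $k$-face $F$ of $[0,1]^n$, some $1$-integral current $Z$ satisfies $\partial Z=b\,\partial\cur F$ and $E(Z)<\infty$.
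\end{itemize}

\begin{remark}\label{rem-H}
Every finite density satisfies (H), with $Z=b\cur F$. For $k=1$ it suffices that each $b\in\mathcal B_0$ admit $n$ linearly independent directions $t$ with $\psi(b,\pm t)<\infty$, since $Z$ can then be taken to be a polygonal path. In a face centred cubic crystal, for example, it suffices that $\psi(b,t)$ be finite when $b$ is one of the twelve shortest lattice vectors and $t$ lies in one of the two $\{111\}$ planes containing $b$.
\end{remark}

The effective density is defined for $A\in\R^N\otimes\Lambda_k$ by
\begin{equation}\label{eq-g}
g(A):=\inf\Big\{\sum_i\lambda_i\psi(b_i,t_i):\ A=\sum_i\lambda_i\,b_i\otimes t_i,\ \lambda_i\ge0,\ \psi(b_i,t_i)<\infty\Big\},
\end{equation}
where the sums are finite.

\begin{lemma}\label{lem-g}
Assume {\rm(H)}. Then $g$ is finite and Lipschitz, and it is the largest convex, positively $1$-homogeneous function with $g(b\otimes t)\le\psi(b,t)$. If $\psi\ge c|b|$, then $g(A)\ge c|A|$. For every $\eta>0$ there are finitely many pairs $(b_i,t_i)$ with $\psi(b_i,t_i)<\infty$, and bounded Borel functions $\lambda_i\ge0$, such that
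\begin{equation}\label{eq-selection}
A=\sum_i\lambda_i(A)\,b_i\otimes t_i,\qquad\sum_i\lambda_i(A)\psi(b_i,t_i)\le g(A)+\eta\qquad\text{if }|A|=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\theta\otimes\tau\,\ha^k\mres\Sigma$ be as in (H), and let $t_F$ orient $F$. The normal cycle $Z-b\cur F$ vanishes on constant forms, so $b\otimes t_F=\int_\Sigma\theta\otimes\tau\,d\ha^k$. Thus $b\otimes t_F$ lies in the closure of the convex cone generated by $\{b'\otimes t':\psi(b',t')<\infty\}$. This cone is therefore dense, and being convex it is the whole space. Hence $g$ is finite. It is clearly subadditive and positively $1$-homogeneous, so it is convex and Lipschitz. Maximality and the lower bound follow from \eqref{eq-g}.

Fix decompositions as in \eqref{eq-g} for the elements of a basis of $\R^N\otimes\Lambda_k$ and for their opposites. They give a decomposition of every $A'$, continuous in $A'$, with cost at most $C|A'|$. Partition the unit sphere into finitely many Borel sets of diameter at most $\delta$. In the $j$-th set choose a point $A_j$ and a decomposition of $A_j$ with cost at most $g(A_j)+\delta$. For $A$ in that set, add the decomposition of $A-A_j$. The total cost is at most $g(A)+C\delta$, which proves \eqref{eq-selection}.
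\end{proof}

\begin{remark}
In \cite{FG} the limit density is the convex envelope $\tilde g$ of $b\otimes t\mapsto\psi_\infty(b,t):=\liminf_{s\to\infty}\psi(sb,t)/s$, where $\psi=+\infty$ off the lattice. By homogeneity $g(b\otimes t)\le\psi_\infty(b,t)$, so $g\le\tilde g$. An elliptic density is subadditive in $b$ \cite{CGMa}, so $\psi_\infty\le\psi$ and $\tilde g\le g$ by maximality. The two definitions therefore agree under the hypotheses of \cite{FG}.
\end{remark}

For a current $\mu$ of finite mass and a Borel set $O$ we write
\[
G(\mu,O):=\int_Og\Big(\frac{d\mu}{d\|\mu\|}\Big)d\|\mu\|,\qquad G(\mu):=G(\mu,\R^n).
\]
Lemma \ref{lem-g} gives $|G(\mu)-G(\mu')|\le C\M(\mu-\mu')$ and
\begin{equation}\label{eq-EG}
\sigma E(\mu/\sigma)\ge G(\mu)\qquad\text{for all }\mu\in\Rec_k(\R^n;\sigma\Z^N).
\end{equation}

\subsection{The $\Gamma$-convergence result}

The functionals \eqref{eq-Esigma} and \eqref{eq-E0} are defined on the bounded measures on $\Omega$ with values in $\R^N\otimes\Lambda_k$. By $\Gamma$-convergence in $\mathcal D'(\Omega)$ we mean the liminf inequality and the existence of recovery sequences, for convergence in the sense of distributions. For coercive $\psi$, sets of bounded energy have bounded mass. On such sets this convergence agrees with the weak$*$ topology, which is metrizable there. We say that $\Omega$ has \emph{continuous boundary} if, near each boundary point and after a rotation, it is the strict epigraph of a continuous function.

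\begin{theorem}\label{th-main}
Let $\psi$ be a finite density or, more generally, a density satisfying {\rm(H)}.
\begin{enumerate}
\item If $\Omega$ is $k$-admissible, then $E_\sigma$ $\Gamma$-converges to $E_0$ in $\mathcal D'(\Omega)$ as $\sigma\to0$.
\item Every open set is $1$-admissible. The space $\R^n$ and all bounded open sets with continuous boundary are $k$-admissible for every $k$. If $2\le k\le n-1$, there is a bounded open set which is not $k$-admissible and on which the conclusion of {\rm(i)} fails for every such $\psi$.
\item If $\psi$ is coercive, then on every open set $E_\sigma$ $\Gamma$-converges in the weak$*$ topology. The limit is the lower semicontinuous envelope $\bar E_0$ of the functional equal to $E_0$ on $\V_k(\Omega;\R^N)$ and to $+\infty$ elsewhere. Moreover $\bar E_0=E_0$ if and only if $\Omega$ is $k$-admissible.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-rate}
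Assume {\rm(H)}, let $\Omega$ be $k$-admissible and let $\mu\in\Cy_k(\Omega;\R^N)$.
\begin{enumerate}
\item If $r_\sigma\sigma^{-1/m}\to+\infty$, there are $\mu_\sigma\to\mu$ with $E_\sigma(\mu_\sigma)\to E_0(\mu)$ and $\F_U(\mu_\sigma-\mu)=o(r_\sigma)$ for every $U\subset\subset\Omega$.
\item If $0\ne\mu\ll\Le^n$, there is $U\subset\subset\Omega$ such that
\[
\liminf_{\sigma\to0}\sigma^{-1/m}\F_U(\mu_\sigma-\mu)>0
\]
for all $\mu_\sigma\in\Rec_k(\Omega;\sigma\Z^N)$. For $\psi(b,t)=1+|b|$, this lower limit is $+\infty$ along every recovery sequence.
\end{enumerate}
\end{theorem}

We do not claim that (H) is necessary. However, it cannot be dropped, even if $\psi$ is coercive and $g$ is finite (Proposition \ref{prop-H}).

The lower bound is the usual convexity argument, as in \cite{FG}.

\begin{proposition}\label{prop-lower}
Assume {\rm(H)}. For every open $O\subset\Omega$, the functional $G(\cdot,O)$ is lower semicontinuous in $\mathcal D'(\Omega)$. If $\mu_j\to\mu$ in $\mathcal D'(\Omega)$ and $\sigma_j\to0$, then $\liminf_jE_{\sigma_j}(\mu_j)\ge E_0(\mu)$.
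\end{proposition}

\begin{proof}
The function $g$ is the support function of a compact convex set $K_g$ containing $0$. Hence $G(\mu,O)$ is the supremum of $\mu(\varphi)$ over $\varphi\in C_c^\infty(O;K_g)$, and it is lower semicontinuous. The condition $\partial\mu_j=0$ in $\Omega$ passes to the limit, so the last assertion follows from \eqref{eq-EG}.
\end{proof}

\section{Approximation of cycles}\label{sec-approx}

In this section $C$ depends only on $n$ and $N$, unless otherwise indicated.

\subsection{Cubical approximation}

A \emph{cubical chain} of size $h$ is a finite linear combination of oriented faces of the grid with vertices $h\Z^n$. We use the deformation theorem of Federer and Fleming in the following form (\cite[4.2.9]{Fe}, \cite[\S29]{Si}).

\begin{theorem}\label{th-def}
Let $T$ be a normal $k$-current and let $h>0$. Then $T=P+Q+\partial S$, where $P$ is a cubical chain of size $h$ with $\M(P)\le C(\M(T)+h\M(\partial T))$, and $Q,S$ are normal with
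\begin{equation}\label{eq-def}
\M(Q)\le Ch\,\M(\partial T),\qquad\M(S)\le Ch\,\M(T).
\end{equation}
The supports of $P$ and $S$ lie within distance $Ch$ of $\supp T$, and that of $Q$ within distance $Ch$ of $\supp\partial T$. If $T$ is $\sigma$-integral, so are $P$, $Q$ and $S$.
\end{theorem}

We also need a linear projection onto cubical chains. It comes from a smooth version of Whitney's elementary forms \cite{Wh}.

\begin{lemma}[Projection]\label{lem-D}
For each face $F$ of the grid of size $h$ there is a smooth form $w_F$ of degree $\dim F$, supported within distance $Ch$ of $F$, such that the operator
\[
D_hT:=\sum_{\dim F=\dim T}T(w_F)\cur F
\]
on compactly supported currents has the following properties.
\begin{enumerate}
\item $\partial D_h=D_h\partial$, and $D_h$ is the identity on cubical chains of size $h$.
\item $\|D_hT\|(O)\le C\|T\|(\{\dist(\cdot,O)\le Ch\})$ for every Borel set $O$.
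\item If $T$ is a normal $k$-current, then $T-D_hT=Q+\partial S$, where $Q,S$ are normal and satisfy \eqref{eq-def} and the support conditions of Theorem \ref{th-def}.
\item If $T=f\,e_1\wedge\dots\wedge e_k\,\Le^n$ with $f\ge0$, then $D_hT$ is a nonnegative combination of faces oriented by $e_1\wedge\dots\wedge e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. Fix $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$ and $\int\beta=1$. On the real line, associate with the edge $[z,z+1]$ the form $\beta(x-z)\,dx$, and with the vertex $z$ the function $\int_{-\infty}^x(\beta(s-z+1)-\beta(s-z))\,ds$. A face $F$ is a product of vertices and edges. Let $w_F$ be the exterior product of the corresponding forms.

For faces of equal dimension we have $\int_{F'}w_F=\delta_{FF'}$. The form $dw_F$ is a linear combination of the $w_{F'}$ with $\dim F'=\dim F+1$. By Stokes' theorem the coefficient of $w_{F'}$ is $\int_{\partial F'}w_F$, which is the coefficient of $\cur F$ in $\partial\cur{F'}$. This proves (i). The $w_F$ are uniformly bounded and their supports have bounded overlap, which gives (ii). Property (iv) holds because the one-dimensional factors are nonnegative.

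Finally, write $T=P+Q_0+\partial S_0$ by Theorem \ref{th-def}. By (i),
\[
T-D_hT=(Q_0-D_hQ_0)+\partial(S_0-D_hS_0),
\]
and (iii) follows from (ii).
\end{proof}

The next lemma turns a real filling into a filling with lattice coefficients. The additive error $\sigma h^{-m}$ is the origin of the scale $\sigma^{1/m}$.

\begin{lemma}[Rounding]\label{lem-round}
Let $K$ be compact, $h\le1$ and $\sigma\le h^m$. Let $X$ be a $\sigma$-integral $k$-current with $X=R+\partial S$, where $R,S$ are normal and supported in $K$. Then $X=R'+\partial S'$, where $R',S'$ are $\sigma$-integral and supported within distance $Ch$ of $K$, and
\begin{align*}
\M(R')&\le C_K\big(\M(R)+h\M(\partial X)+\sigma h^{-m}\big),\\
\M(S'-D_hS)&\le C_K\,h\,\big(1+\M(X)\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $X=P+Q+\partial S_1$ by Theorem \ref{th-def}, with $P,Q,S_1$ $\sigma$-integral. Applying $D_h$ to $P=R-Q+\partial(S-S_1)$ gives
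\[
P=D_h(R-Q)+\partial B,\qquad B:=D_h(S-S_1).
\]
Obtain $B'$ from $B$ by replacing each coefficient $a$ with $\sigma\lfloor a/\sigma\rfloor$, componentwise. At most $C_Kh^{-n}$ faces are involved, so
\[
\M(B-B')\le C_K\sigma h^{1-m}\le C_Kh,\qquad\M(\partial(B-B'))\le C_K\sigma h^{-m}.
\]
The currents $S':=S_1+B'$ and $R':=X-\partial S'$ are $\sigma$-integral, and
\begin{align*}
R'&=Q+D_h(R-Q)+\partial(B-B'),\\
S'-D_hS&=S_1-D_hS_1-(B-B').
\end{align*}
The estimates follow from \eqref{eq-def} and Lemma \ref{lem-D}(ii).
\end{proof}

\subsection{Admissible domains}

In this subsection all currents are scalar, and we write $\Cy_k$ and $\V_k$ for $\Cy_k(\Omega;\R)$ and $\V_k(\Omega;\R)$.

\begin{lemma}[Localization]\label{lem-loc}
Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\overline U$, and let $h$ be small, depending on $\chi$ and $U$. Then every $X\in\Cy_k$ can be written as
\[
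X=D_h(\chi X)+X'+\partial S,
\]
where $D_h(\chi X)$ and $S$ are normal with support in $\Omega$, the current $X'$ is concentrated on $\Omega\setminus U$, and $\M(X')\le C\|X\|(\Omega\setminus U)$.
\end{lemma}

\begin{proof}
We have $\partial(\chi X)(\varphi)=-X(d\chi\wedge\varphi)$. Thus $\partial(\chi X)$ is supported in $\supp\nabla\chi$, a compact subset of $\Omega\setminus\overline U$, and its mass is at most $C\|\nabla\chi\|_\infty\|X\|(\Omega\setminus U)$. Take $h$ small, with $h\|\nabla\chi\|_\infty\le1$. Apply Lemma \ref{lem-D}(iii) to $\chi X$ and set $X':=(1-\chi)X+Q$.
\end{proof}

\begin{lemma}\label{lem-equiv}
For $\mu\in\Cy_k$ the following are equivalent.
\begin{enumerate}
\item There are $\nu_j\in\V_k$ with $\nu_j\to\mu$ in $\mathcal D'(\Omega)$ and
\[
\inf_{U\subset\subset\Omega}\limsup_{j\to\infty}\|\nu_j\|(\Omega\setminus U)=0.
\]
\item $\mu$ belongs to the closure of $\V_k$ with respect to the mass.
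\item For all $U\subset\subset\Omega$ and $\eta>0$ there is $\mu'\in\V_k$ with $\mu'=\mu$ in $U$ and $\M(\mu-\mu')\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i). Assume (i) and put $X_j:=\mu-\nu_j$. Given $\eta>0$, choose $U$ with $\limsup_j\|X_j\|(\Omega\setminus U)\le\eta$. Fix $\chi$ and $h$, and apply Lemma \ref{lem-loc} to $X_j$. The coefficients of $D_h(\chi X_j)$ are the values of $X_j$ on finitely many fixed test forms, so they tend to zero. Hence $\limsup_j\M(\mu-\nu_j-\partial S_j)\le C\eta$, and (ii) follows.

Assume (ii), and fix $U$, $\chi$ and $h$ as in Lemma \ref{lem-loc}. The linear map $\Pi X:=D_h(\chi X)$ is continuous and has finite rank, so $\Pi\mu\in\Pi(\V_k)$. Let $J:\Pi(\V_k)\to\V_k$ be a linear right inverse of $\Pi$. It is bounded because its domain has finite dimension. For $\nu\in\V_k$ put $\nu':=\nu+J\Pi(\mu-\nu)$. Then $\Pi(\mu-\nu')=0$, and $\M(\mu-\nu')$ is as small as we wish if $\nu$ is close to $\mu$. Lemma \ref{lem-loc} gives $\mu-\nu'=X'+\partial S$, and $\mu':=\nu'+\partial S$ satisfies (iii).
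\end{proof}

\begin{proposition}\label{prop-adm}
Every open set is $1$-admissible. The space $\R^n$ and all bounded open sets with continuous boundary are $k$-admissible.
\end{proposition}

\begin{proof}
We start from a classical observation (compare \cite{Fe74}). Let $F_j$ be finitely many oriented segments, or finitely many $k$-faces of a grid. The chain $\sum_jc_j\cur{F_j}$ has no boundary in $\Omega$ exactly when $(c_j)$ solves a homogeneous linear system with integer coefficients. The integer solutions span the real ones. Therefore
\begin{equation}\label{eq-rational}
\partial\sum_jc_j\cur{F_j}=0\ \text{ in }\Omega\quad\Longrightarrow\quad\Big(\sum_jc_j\cur{F_j}\Big)\mres\Omega\in\V_k.
\end{equation}
Now let $\mu\in\Cy_k$.

\smallskip
\emph{Step 1. The case $k=1$.}
Given $\eta>0$, Lemma \ref{lem-loc} with $U$ large gives $\mu=P+X'+\partial S$, where $P$ is a cubical chain in $\Omega$ and $\M(X')\le\eta$. Write $\partial P=\sum_{z\in A}c_z\delta_z$, with $A\subset\Omega$ finite and $\sum_zc_z=0$. Let $A'\subset\R^n\setminus\Omega$ be a finite set containing, for each $z\in A$, a nearest point of $\R^n\setminus\Omega$. If $\Omega=\R^n$, take $A'=\emptyset$.

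Consider the chains $R=\sum_{x,y\in A\cup A'}r_{xy}\cur{x,y}$ with $\partial R=\partial P$ in $\Omega$, and choose one that minimizes $\sum|r_{xy}||x-y|$. By linear programming duality the minimum is $\sum_zc_zu(z)$, for some $1$-Lipschitz function $u$ on $A\cup A'$ that vanishes on $A'$. Since $|u(z)|\le\dist(z,\R^n\setminus\Omega)$, we can extend $u$ to a bounded $1$-Lipschitz function on $\R^n$ that vanishes outside $\Omega$.

Replace $u$ by $\operatorname{sign}(u)(|u|-1/j)_+$, cut it off at infinity and mollify. This gives $u_j\in C_c^\infty(\Omega)$ with $u_j\to u$ pointwise and $\limsup_j\|\nabla u_j\|_\infty\le1$. As $\partial P=-\partial X'$ in $\Omega$,
\[
\M(R)\le\lim_j\partial P(u_j)=-\lim_jX'(du_j)\le\eta.
\]
By \eqref{eq-rational}, the cycle $(P-R)\mres\Omega+\partial S$ belongs to $\V_k$. Its distance from $\mu$ is at most $2\eta$.

\smallskip
\emph{Step 2. The case $\Omega=\R^n$.}
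Let $\chi\in C_c^\infty(B_{2\rho};[0,1])$ equal $1$ on $B_\rho$, with $|\nabla\chi|\le C/\rho$. The cone $R$ over $\partial(\chi\mu)$ with vertex $0$ has mass at most $C\|\mu\|(\R^n\setminus B_\rho)$. The normal cycle $\chi\mu-R$ bounds its own cone, so it lies in $\V_k$. It converges to $\mu$ in mass as $\rho\to\infty$.

\smallskip
\emph{Step 3. Continuous boundary.}
We push $\overline\Omega$ into $\Omega$ along the directions of the graphs (compare \cite{BZ}). Cover $\partial\Omega$ by finitely many open sets $O_i$ in which $\Omega$ is a strict epigraph in the direction $v_i$. Choose $0\le\zeta_i\in C_c^\infty(O_i)$ with $\sum_i\zeta_i>0$ on $\partial\Omega$. For small $\eps>0$, the diffeomorphism $x\mapsto x+\eps\zeta_i(x)v_i$ fixes $\{\zeta_i=0\}$ and maps $\overline\Omega\cap\{\zeta_i>0\}$ into $\Omega$. The composition $\Phi_\eps$ of these maps therefore sends $\overline\Omega$ into $\Omega$, and $\Phi_\eps\to\mathrm{id}$ in $C^1$.

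The currents $\mu_\eps:=(\Phi_\eps^{-1})_\#\mu$ converge weakly$*$ to $\mu$, and they have no boundary in the neighbourhood $\Phi_\eps^{-1}(\Omega)$ of $\overline\Omega$. If $h=h(\eps)\le\eps$ is small enough, then $\partial D_h\mu_\eps=D_h\partial\mu_\eps$ vanishes in $\Omega$. By \eqref{eq-rational}, $\nu_\eps:=(D_h\mu_\eps)\mres\Omega$ belongs to $\V_k$.

Let $\varphi$ be a test form in $\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near its support. Lemma \ref{lem-D}(iii), applied to $\chi\mu_\eps$, gives $(\nu_\eps-\mu_\eps)(\varphi)=O(h)$. Hence $\nu_\eps\to\mu$ in $\mathcal D'(\Omega)$. For $U'\subset\subset U$ and small $\eps$, Lemma \ref{lem-D}(ii) gives $\|\nu_\eps\|(\Omega\setminus U)\le C\|\mu\|(\Omega\setminus U')$. Lemma \ref{lem-equiv} concludes the proof.
\end{proof}

\subsection{Superposition with controlled energy}

The energy $E$ is not subadditive, and it is not bounded by the mass. The next lemma recovers both properties, up to the boundary of a small current. A \emph{tile} is a $1$-integral $k$-current with support in $\Omega$.

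\begin{lemma}[Superposition]\label{lem-tiles}
Assume {\rm(H)}. There is a constant $C_\psi$, depending only on $\psi$ and the dimensions, with the following property. Let $Z_1,\dots,Z_p$ be tiles, not necessarily distinct, let $R\in\Rec_k(\Omega;\Z^N)$ and let $\eps>0$. Then there are $T\in\Rec_k(\Omega;\Z^N)$ and a current $W$ with $\M(W)\le\eps$ such that
\[
T=\sum_iZ_i+R+\partial W,\qquad E(T)\le\sum_iE(Z_i)+C_\psi\M(R)+\eps.
\]
\end{lemma}

\begin{proof}
Write $X\approx_\delta Y$ if $X-Y=R'+\partial W'$ with $R'\in\Rec_k(\Omega;\Z^N)$ and $\M(R')+\M(W')\le\delta$.

\smallskip
\emph{Step 1. Replacing a current by tiles.}
We claim that for all $R\in\Rec_k(\Omega;\Z^N)$ and $\delta>0$ there are finitely many tiles $Y_l$ with
\begin{equation}\label{eq-onestep}
R\approx_\delta\sum_lY_l,\qquad\sum_l\big(E(Y_l)+\M(Y_l)\big)\le C_\psi\M(R).
\end{equation}
We may assume $R\ne0$. Tiles are dense in $\Rec_k(\Omega;\Z^N)$ with respect to the mass: restrict to a large compact set and use \cite[4.1.24, 4.1.28]{Fe}. Take a tile within distance $\min\{\delta/3,\M(R)\}$ of $R$, and apply Theorem \ref{th-def} to it. For all small $h$ we obtain a cubical tile $P$ of size $h$ with $R\approx_{2\delta/3}P$ and $\M(P)\le C\M(R)$. Its support stays in a fixed compact subset of $\Omega$.

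Each $\theta\in\Z^N$ is a sum of at most $C|\theta|$ elements of $\mathcal B_0$, where $C$ may now depend on $\psi$. Hence $P$ is a sum of at most $C\M(R)h^{-k}$ terms $b\cur F$, with $b\in\mathcal B_0$ and $F$ a face of the grid. For each term let $Y$ be the rescaled and translated copy of the corresponding current in (H). Then $E(Y)+\M(Y)\le Ch^k$, and $Y$ is supported within distance $Ch$ of $F$. The cycle $Y-b\cur F$ bounds a cone of mass at most $Ch^{k+1}$. These cones have total mass at most $Ch\M(R)$, so \eqref{eq-onestep} holds for small $h$.

\smallskip
\emph{Step 2. Separating tiles.}
Let $Y$ be a tile and let $\Sigma'$ be a Borel set with $\Le^n(\Sigma')=0$. Denote by $Y_v$ the translate of $Y$ by $v$. Fubini's theorem gives $\int\|Y_v\|(\Sigma')\,dv=0$, so $\|Y_v\|(\Sigma')=0$ for almost every $v$. By the homotopy formula, $Y-Y_v=R'+\partial W'$ with $R'$ $1$-integral, $\M(R')\le C|v|\M(\partial Y)$ and $\M(W')\le C|v|\M(Y)$. For small $v$, both $Y_v$ and $R'$ are supported in $\Omega$. Thus, for every $\delta>0$, there is a tile $Y_v\approx_\delta Y$ which has the same energy and mass as $Y$ and gives no mass to $\Sigma'$.

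Since $k<n$, every tile is concentrated on an $\Le^n$-null set. We can therefore make each new tile singular with respect to all tiles chosen before it.

\smallskip
\emph{Step 3. Iteration.}
Let $\delta_j:=2^{-j}\eps/(1+C_\psi)$. Steps 1 and 2 give, inductively,
\[
\sum_iZ_i+R=T_0+R_1+\partial W_1,\qquad R_j=T_j+R_{j+1}+\partial W_{j+1}\quad(j\ge1),
\]
with $R_j\in\Rec_k(\Omega;\Z^N)$ and $\M(R_j)+\M(W_j)\le\delta_j$. Each $T_j$ is a finite sum of tiles, and all the tiles that occur are mutually singular. The tiles of $T_0$ are translates of the $Z_i$ and of the tiles in \eqref{eq-onestep}, so their energies add up to at most $\sum_iE(Z_i)+C_\psi\M(R)$. For $j\ge1$, the energies and masses of the tiles of $T_j$ add up to at most $C_\psi\delta_j$.

The series $T:=\sum_{j\ge0}T_j$ and $W:=-\sum_{j\ge1}W_j$ converge in mass, and $T=\sum_iZ_i+R+\partial W$. By mutual singularity, $T\in\Rec_k(\Omega;\Z^N)$ and $E(T)$ is the sum of the energies of the tiles.
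\end{proof}

\section{The upper bound}\label{sec-upper}

We first construct almost optimal sequences for currents of the form \eqref{eq-V}, in an arbitrary open set. In view of Corollary \ref{cor-plateau} we allow the $T_l$ to have a boundary.

\begin{proposition}\label{prop-upper}
Assume {\rm(H)}. Let $\mu=\nu+\partial W$, where $W$ is normal with support in $\Omega$, and $\nu=\sum_la_lT_l$ is a finite sum with $a_l\in\R^N$, $T_l\in\Rec_k(\Omega;\Z)$ and $\partial T_l$ of locally finite mass in $\Omega$. Set $\nu_\sigma:=\sum_l\sigma\lfloor a_l/\sigma\rfloor T_l$. For every $\eta>0$ there are a constant $C$ and, for small $\sigma$, currents $\mu_\sigma\in\Rec_k(\Omega;\sigma\Z^N)$ such that
\begin{gather}
\mu_\sigma-\mu=\nu_\sigma-\nu+\partial B_\sigma,\qquad\M(B_\sigma)\le C\sigma^{1/m},\label{eq-up1}\\
\limsup_{\sigma\to0}\sigma E(\mu_\sigma/\sigma)\le G(\mu)+\eta.\label{eq-up2}
\end{gather}
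\end{proposition}

Note that $\M(\nu_\sigma-\nu)\le C\sigma$, so \eqref{eq-up1} gives $\F_U(\mu_\sigma-\mu)\le C\sigma^{1/m}$ for all $U$. If the $T_l$ are cycles in $\Omega$, then so is $\mu_\sigma$.

\begin{proof}
\emph{Step 1. Choice of the parameters.}
Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\supp W$ and such that $\sum_l|a_l|\,\|T_l\|(\{\chi<1\})\le\eta$. By slicing \cite[\S28]{Si} there is $s\in(0,1)$ such that, with $V:=\{\chi>s\}$, all the currents $T_l\mres V$ are $1$-integral. Then
\[
Y:=\mu\mres V=\nu\mres V+\partial W
\]
is normal. Take $b_i,t_i,\lambda_i$ from \eqref{eq-selection}, and define the positive measures $\alpha_i:=\lambda_i(dY/d\|Y\|)\,\|Y\|$. They satisfy
\begin{equation}\label{eq-alpha}
Y=\sum_ib_i\otimes t_i\,\alpha_i,\qquad\sum_i\psi(b_i,t_i)\,\alpha_i(\R^n)\le G(\mu)+\eta\M(\mu).
\end{equation}
Fix a compact neighbourhood $K\subset\Omega$ of $\overline V$. For $L\ge1$ put
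\[
h:=L\sigma^{1/m},\qquad r:=L^2\sigma^{1/m}.
\]
Until the last step, $C$ may depend on all the objects chosen so far, but not on $L$ or $\sigma$. We take $\sigma$ so small, depending on $L$, that the currents built in Step 2 and the fillings built in Step 3 are supported in $K$, and that
\begin{equation}\label{eq-scales}
\sigma\le h\le r\le\frac1L,\qquad\frac hr=\frac1L,\qquad\sigma h^{-m}\le\frac1L.
\end{equation}

\smallskip
\emph{Step 2. Flat pieces with almost optimal energy.}
Let $\rho_r$ be a standard mollifier at scale $r$, and set $Y_i:=(\alpha_i*\rho_r)\,t_i\,\Le^n$. Then $\M(Y_i)=\alpha_i(\R^n)$, $\M(\partial Y_i)\le C/r$, and $Y*\rho_r=\sum_ib_iY_i$. Averaging the homotopy formula for translations gives normal currents $Q_0,S_0$ with
\begin{equation}\label{eq-moll}
Y-\sum_ib_iY_i=Q_0+\partial S_0,\qquad\M(Q_0)+\M(S_0)\le Cr.
\end{equation}

Let $D_h^i$ be the operator of Lemma \ref{lem-D} for a grid rotated so that $e_1\wedge\dots\wedge e_k$ becomes $t_i$. Then $D^i_hY_i=\sum_Fc^i_F\cur F$, with $c^i_F\ge0$ and all faces oriented by $t_i$. Moreover
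\begin{equation}\label{eq-Yi}
Y_i-D_h^iY_i=Q_i+\partial S_i,\qquad\M(Q_i)\le C/L,\qquad\M(S_i)\le Ch.
\end{equation}
Testing this identity with the constant form dual to $t_i$ gives
\begin{equation}\label{eq-count}
\sum_Fc_F^ih^k\le\alpha_i(\R^n)+C/L.
\end{equation}

Define
\[
P_i:=\sum_F\sigma\lfloor c_F^i/\sigma\rfloor\cur F,\qquad P:=\sum_ib_iP_i.
\]
At most $Ch^{-n}$ faces are involved. Hence $D^i_hY_i-P_i$ has mass at most $C\sigma h^{-m}$, and its boundary has mass at most $C\sigma h^{-m-1}$. Also $\M(\partial D_h^iY_i)\le C/r$, by Lemma \ref{lem-D}(i) and (ii). Together with \eqref{eq-scales}--\eqref{eq-Yi}, this yields normal currents $R,S$ with
\begin{equation}\label{eq-P}
\begin{gathered}
Y-P=R+\partial S,\qquad\M(R)\le C/L,\qquad\M(S)\le Cr,\\
\M(P)\le C,\qquad h\M(\partial P)\le C/L.
\end{gathered}
\end{equation}
We regard $P/\sigma$ as a sum of tiles $Z_j$, in which $b_i\cur F$ is repeated $\lfloor c^i_F/\sigma\rfloor$ times. By \eqref{eq-alpha} and \eqref{eq-count},
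\begin{equation}\label{eq-formal}
\sigma\sum_jE(Z_j)\le G(\mu)+\eta\M(\mu)+C/L.
\end{equation}

\smallskip
\emph{Step 3. Closing the pieces on the lattice.}
The current $X:=\nu_\sigma\mres V-P$ is $\sigma$-integral, with $\M(X)\le C$ and $h\M(\partial X)\le C/L$. By \eqref{eq-P},
\[
X=\big((\nu_\sigma-\nu)\mres V+R\big)+\partial(S-W).
\]
Lemma \ref{lem-round} gives $\sigma$-integral currents $R',S'$ with
\[
X=R'+\partial S',\qquad\M(R')\le C/L,\qquad\M\big(S'-D_h(S-W)\big)\le Ch.
\]
Set
\begin{equation}\label{eq-hat}
\hat\mu_\sigma:=\nu_\sigma-\partial S'=P+R'+\nu_\sigma\mres(\Omega\setminus V).
\end{equation}
Then $\hat\mu_\sigma-\mu=\nu_\sigma-\nu-\partial(S'+W)$, and
\[
\partial(S'+W)=\partial\big(S'-D_h(S-W)\big)+\partial D_hS+(\partial W-D_h\partial W).
\]
Since $\partial W$ has no boundary, Lemma \ref{lem-D}(iii) shows that the last term is the boundary of a current of mass at most $Ch$. Also $\M(D_hS)\le Cr$. Therefore
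\begin{equation}\label{eq-hat2}
\hat\mu_\sigma-\mu=\nu_\sigma-\nu+\partial\hat B_\sigma,\qquad\M(\hat B_\sigma)\le Cr.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
The last two terms of \eqref{eq-hat} belong to $\Rec_k(\Omega;\sigma\Z^N)$, and their sum has mass at most $\eta+C/L$. Apply Lemma \ref{lem-tiles}, with $\eps=1$, to the tiles $Z_j$ and to this sum divided by $\sigma$. Multiplying the result by $\sigma$, we obtain
\[
\mu_\sigma=\hat\mu_\sigma+\partial W_\sigma\in\Rec_k(\Omega;\sigma\Z^N),\qquad\M(W_\sigma)\le\sigma.
\]
By \eqref{eq-formal},
\[
\sigma E(\mu_\sigma/\sigma)\le G(\mu)+\eta\big(\M(\mu)+C_\psi\big)+C/L+\sigma.
\]
Now fix $L$ with $C/L\le\eta$. Then \eqref{eq-hat2} gives \eqref{eq-up1}. Since $\M(\mu)$ and $C_\psi$ do not depend on $\eta$, we obtain \eqref{eq-up2} after renaming $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(i) and Theorem \ref{th-rate}(i)]
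Let $\mu\in\Cy_k(\Omega;\R^N)$, and let the sets $U_j\subset\subset\Omega$ increase to $\Omega$. Lemma \ref{lem-equiv}, applied to each component, gives $\mu^j\in\V_k(\Omega;\R^N)$ with $\mu^j=\mu$ in $U_j$ and $G(\mu^j)\le G(\mu)+1/j$. By Proposition \ref{prop-upper} there are cycles $\mu_\sigma^j$, constants $C_j$ and numbers $\sigma_j\downarrow0$ such that, for $\sigma\le\sigma_j$,
\[
E_\sigma(\mu^j_\sigma)\le E_0(\mu)+\frac2j,\qquad\F_{U_j}(\mu_\sigma^j-\mu)\le C_j\sigma^{1/m}\le\frac{\min\{r_\sigma,1\}}j.
\]
Set $\mu_\sigma:=\mu^j_\sigma$ for $\sigma_{j+1}<\sigma\le\sigma_j$. Together with Proposition \ref{prop-lower}, this proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(iii)]
If $E_\sigma(\mu)<\infty$, then $\mu\in\V_k(\Omega;\R^N)$. Hence $E_\sigma\ge\bar E_0$ by \eqref{eq-EG}, and the lower $\Gamma$-limit is at least $\bar E_0$. By Proposition \ref{prop-upper} and coercivity, the upper $\Gamma$-limit is at most $E_0$ on $\V_k(\Omega;\R^N)$. It is lower semicontinuous, so it is at most $\bar E_0$ everywhere. If $\Omega$ is $k$-admissible, then $\bar E_0=E_0$ by (i).

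Conversely, assume $\bar E_0=E_0$ and let $\mu\in\Cy_k(\Omega;\R)$. There are $\nu_j\in\V_k(\Omega;\R^N)$ converging weakly$*$ to $e_1\otimes\mu$ with $G(\nu_j)\to G(e_1\otimes\mu)$. By Proposition \ref{prop-lower}, for every $U$,
\[
c\limsup_j\|\nu_j\|(\Omega\setminus U)\le\lim_jG(\nu_j)-\liminf_jG(\nu_j,U)\le G(e_1\otimes\mu,\Omega\setminus U).
\]
The first components of the $\nu_j$ thus satisfy Lemma \ref{lem-equiv}(i). Hence $\Omega$ is $k$-admissible.
\end{proof}

The construction also preserves a prescribed boundary.

\begin{corollary}\label{cor-plateau}
Assume {\rm(H)}, and let $T_0$ be a $1$-integral $k$-current in $\R^n$. Then
\[
\lim_{j\to\infty}\frac1j\inf_{\substack{T\ 1\text{-integral}\\ \partial T=j\,\partial T_0}}E(T)=\inf_{\substack{\mu\text{ normal}\\ \partial\mu=\partial T_0}}G(\mu).
\]
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq-EG}. For the upper bound write $\mu=T_0+\partial W$, where $W$ is the cone over $\mu-T_0$. Apply Proposition \ref{prop-upper} in a large ball, with $\sigma=1/j$, $a_l=e_l$, and $T_l$ the components of $T_0$. Then $\nu_\sigma=\nu$, so $\partial(j\mu_\sigma)=j\,\partial T_0$ by \eqref{eq-up1}.
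\end{proof}

When $N=1$, $\psi$ is homogeneous in $b$ and $T_0$ is a flat cube, this is the formula of Burago and Ivanov \cite{BI}. For scalar convex integrands see Federer \cite{Fe74}.

\section{Optimality}\label{sec-sharp}

\subsection{A domain which is not admissible}

We use the dyadic solenoid and the current associated with its flow, in the spirit of Ruelle and Sullivan \cite{RS}. Together with Proposition \ref{prop-adm}, the next result proves Theorem \ref{th-main}(ii). Indeed, the cycle $e_1\otimes\mu$ has finite energy $E_0$, but it is not a limit of configurations with finite energy $E_\sigma$.

\begin{proposition}\label{prop-solenoid}
Let $2\le k\le n-1$. There are a bounded open set $\Omega\subset\R^n$, a test form $\omega$ in $\Omega$ and a cycle $\mu\in\Cy_k(\Omega;\R)$ such that $\mu(\omega)=1$, while $\nu(\omega)=0$ for all $\nu\in\V_k(\Omega;\R)$.
\end{proposition}

\begin{proof}
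\emph{Step 1. The domain and the form.}
Let $d:=n-k+2\ge3$. Let $\mathcal S$ be the compact set of sequences $z=(z_j)_{j\ge0}$ in $\mathbb S^1\subset\mathbb C$ with $z_{j+1}^2=z_j$. Put $w(z):=\sum_{j\ge1}4^{-j}z_j$ and
\[
\iota(z):=\big((2+\operatorname{Re}w(z))z_0,\ \operatorname{Im}w(z),\ 0\big)\in\mathbb C\times\R\times\R^{d-3}=\R^d.
\]
The point $\iota(z)$ determines $z_0$ and $w(z)$. If $z$ and $z'$ first differ at an index $j\ge1$, then $z_j'=-z_j$, so
\[
|w(z)-w(z')|\ge2\cdot4^{-j}-2\sum_{i>j}4^{-i}>0.
\]
Hence $\iota$ is a homeomorphism onto a compact subset $K$ of the ball $B:=B_4(0)\subset\R^d$. Let
\[
\Omega:=(B\setminus K)\times I,\qquad I:=(0,1)^{k-2},
\]
where $I$ is a point if $k=2$.

Let $u_0\in\mathbb S^1$ be the phase of the complex coordinate of $\R^d$. Let $\kappa$ be the length form of $\mathbb S^1$, normalized to have integral $1$, and set $\alpha:=u_0^*\kappa$. Let $\beta$ be a test form of top degree on $I$ with integral $1$. Choose $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ near $K$ and supported where $u_0$ is smooth. Then
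\[
\omega:=d\chi\wedge\alpha\wedge\beta
\]
is a closed test form in $\Omega$. Its value on a cycle in $\Omega$ does not depend on $\chi$. Indeed, another choice $\chi'$ changes $\omega$ by the differential of $(\chi'-\chi)\,\alpha\wedge\beta$, which is a test form in $\Omega$.

\smallskip
\emph{Step 2. A real cycle.}
The curve $\gamma(s):=\iota\big((e^{2\pi is/2^j})_j\big)$ is Lipschitz, lies in $K$, and satisfies $\gamma^*\alpha=ds$. The currents $\ell^{-1}\gamma_\#\cur{0,\ell}$ have bounded mass, and their boundaries tend to zero as $\ell\to\infty$. A subsequence converges to a normal $1$-cycle $S$ supported in $K$, with $S(\chi\alpha)=1$. Let $\mu_0$ be the cone over $S$, and set $\mu:=(\mu_0\times\cur I)\mres\Omega$. The boundary of $\mu_0\times\cur I$ is supported outside $\Omega$, so $\mu\in\Cy_k(\Omega;\R)$. Moreover $\mu(\omega)=\mu_0(d(\chi\alpha))=S(\chi\alpha)=1$.

\smallskip
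\emph{Step 3. Integer cycles.}
Since $\omega$ is closed, boundaries vanish on it. It remains to show that $T(\omega)=0$ for $T\in\Cy_k(\Omega;\R)\cap\Rec_k(\Omega;\Z)$.

Fix $j$. The function $z_j\circ\iota^{-1}$ is a continuous $2^j$-th root of $u_0$ on $K$. Extend it continuously to a neighbourhood of $K$, and take at each point the nearest $2^j$-th root of $u_0$. On a smaller neighbourhood this defines a smooth map $u_j$ into $\mathbb S^1$ with $u_j^{2^j}=u_0$. There $\alpha=2^ju_j^*\kappa$. By Step 1 we may assume that $\chi$ is supported in this neighbourhood.

The map $\Psi(x,y):=(\chi(x),u_j(x),y)$ is smooth and proper from $\{0<\chi<1\}\times I\subset\Omega$ to the connected oriented $k$-manifold $(0,1)\times\mathbb S^1\times I$. The current $\Psi_\#T$ has integer multiplicity and no boundary in this manifold. By the constancy theorem it is $q$ times the fundamental class, with $q\in\Z$. Since $d\chi=0$ where $\chi\in\{0,1\}$,
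\[
T(\omega)=2^j\,T(d\chi\wedge u_j^*\kappa\wedge\beta)=2^jq.
\]
Thus $T(\omega)\in2^j\Z$ for every $j$, which forces $T(\omega)=0$.
\end{proof}

\subsection{Densities with infinite values}

\begin{proposition}\label{prop-H}
Let $n=2$, $k=N=1$ and $\Omega=(0,1)^2$. Let $\psi(b,t)=1$ if $|b|=1$ and $t=\pm e_1$, let $\psi(b,t)=4$ if $|b|=2$, and let $\psi=+\infty$ otherwise. Then $\psi$ is coercive and $g$ is finite, but $E_\sigma$ does not $\Gamma$-converge to $E_0$.
\end{proposition}

\begin{proof}
By \eqref{eq-g}, $g(A)\le2|A|$ and $g(\pm e_1)\le1$. Let $\mu$ be the oriented boundary of a square of side $a$, with sides parallel to the axes, compactly contained in $O:=(\frac14,\frac34)\times(0,1)$. Then $E_0(\mu)\le6a$.

Suppose that $E_\sigma(\mu_\sigma)<\infty$. Then $\mu_\sigma=\sigma(Du)^\perp$ for some $u\in BV(\Omega;\Z)$, and the odd jumps of $u$ have vertical normal. Hence $(-1)^u$ depends only on $x_2$. The part of $\mu_\sigma$ with multiplicity $\pm\sigma$ is therefore carried by finitely many full segments $(0,1)\times\{y\}$, each with energy $\sigma$.

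Let $\varphi\in C_c^\infty(O;\R^2)$ with $|\varphi|\le2$. Each of these segments contributes at most $\sigma$ to $\mu_\sigma(\varphi)$, because $O$ has width $\frac12$. The rest of $\mu_\sigma$ contributes at most $4\sigma$ per unit length, which is its energy. Thus $\mu_\sigma(\varphi)\le E_\sigma(\mu_\sigma)$. If $\mu_\sigma\to\mu$, taking the supremum over $\varphi$ gives $\liminf_\sigma E_\sigma(\mu_\sigma)\ge8a>E_0(\mu)$.
\end{proof}

This density satisfies the filling condition in (H) for $\mathcal B_0=\{\pm2\}$. It is therefore not enough that $\mathcal B_0$ generate a subgroup of finite index.

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{th-rate}(ii)]
After relabelling the coordinates, we may assume that the coefficient $f$ of $e_1\otimes(e_1\wedge\dots\wedge e_k)$ in the density of $\mu$ is not zero. Choose $U'\subset\subset U$ with $\|f\|_{L^1(U')}>0$. Fix $\delta>0$, and put $h:=\delta\sigma^{1/m}$ and $H:=\{0\}\times[0,h]^m\subset\R^k\times\R^m$. For $\zeta\in C_c^\infty(U')$ with $|\zeta|\le1$, consider the form
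\[
\varphi(x):=\Big(h^{-m}\int_H\zeta(x-s)\,d\ha^m(s)\Big)\,e_1\otimes dx_1\wedge\dots\wedge dx_k.
\]
For small $\sigma$ it is supported in $U$, and $|\varphi|\le1$. Only derivatives in the last $m$ variables appear in $d\varphi$, so $|d\varphi|\le2\sqrt m/h$.

We have $\mu(\varphi)=\int\zeta f_\sigma\,dx$, where $f_\sigma(x)$ is the mean of $f$ on $x+H$, and $f_\sigma\to f$ in $L^1(U')$. Write $\mu_\sigma=\theta\otimes\tau\,\ha^k\mres\Sigma_\sigma$. The area formula for the projection onto $\R^k$ gives $\mu_\sigma(\varphi)=\int\zeta u_\sigma\,dx$, where
\[
u_\sigma(x):=h^{-m}\sum_{p\in\Sigma_\sigma\cap(x+H)}\theta_1(p)\operatorname{sign}\langle\tau(p),dx_1\wedge\dots\wedge dx_k\rangle.
\]
Taking the supremum over $\zeta$, we find
\begin{equation}\label{eq-rate-low}
\liminf_{\sigma\to0}\sigma^{-1/m}\F_U(\mu_\sigma-\mu)\ge\frac\delta{2\sqrt m}\liminf_{\sigma\to0}\|u_\sigma-f\|_{L^1(U')}.
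\end{equation}
The function $u_\sigma$ takes values in $\sigma h^{-m}\Z=\delta^{-m}\Z$. The last norm is therefore at least $\int_{U'}\dist(f,\delta^{-m}\Z)\,dx$, which is positive for small $\delta$. This proves the first assertion.

Now let $\psi(b,t)=1+|b|$. Then $g(b\otimes t)\le\lim_j\psi(jb,t)/j=|b|$, so
\[
E_\sigma(\mu_\sigma)\ge G(\mu_\sigma)+\sigma\ha^k(\Sigma_\sigma).
\]
Along a recovery sequence, Proposition \ref{prop-lower} forces $\sigma\ha^k(\Sigma_\sigma)\to0$. By the area formula again,
\[
\Le^n(\{u_\sigma\ne0\})\le h^m\ha^k(\Sigma_\sigma)=\delta^m\sigma\ha^k(\Sigma_\sigma)\to0.
\]
The right hand side of \eqref{eq-rate-low} is then at least $\delta\|f\|_{L^1(U')}/(2\sqrt m)$. Letting $\delta\to\infty$ concludes the proof.
\end{proof}

\end{document}
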